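\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\As}{\mathbf{A}}
\newcommand{\Bs}{\mathbf{B}}
\newcommand{\Cs}{\mathbf{C}}
\newcommand{\Ns}{\mathbf{N}}
\newcommand{\Ts}{\mathbf{T}}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Pb}{\mathsf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Exact Common Information: Redundancy for Two Sources and Uncomputability for Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
The exact common information rate $\Gb$ is the least rate of common randomness from which separate terminals can generate a memoryless source exactly. Kumar, Li, and El Gamal showed that it equals the Wyner common information $J$ for the symmetric binary erasure source, and asked whether it has a single-letter characterization. Yu recently gave one for two terminals. We show that for three terminals no computable characterization exists: no algorithm approximates $\Gb$ to within one bit, even for finite alphabets and rational probabilities. In contrast, we give a single-letter necessary and sufficient condition for $\Gb=J$ that holds for any number of terminals. We also show that for two terminals the best code of blocklength $n$ needs only $n\Gb+O(\log n)$ bits. For the erasure source with erasure probability $1/2<p<1$, it needs $nH(p)+\frac12\log n+O(1)$ bits.
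\end{abstract}

\section{Introduction}

Can the amount of common randomness needed to generate correlated sources be computed from their joint pmf? If approximate generation suffices, the answer is yes. The optimal rate is the Wyner common information $J$, which has a single-letter formula for two sources~\cite{wyner} and for any larger number~\cite{lxc}. Kumar, Li, and El Gamal~\cite{kle} required the generated pmf to be exact, allowed variable-length codes, and called the optimal rate the \emph{exact common information rate} $\Gb$. Their main theorem states that $\Gb=J$ for the symmetric binary erasure source (SBES). They asked whether this equality always holds, and whether $\Gb$ has a single-letter characterization.

For two sources both questions have been answered. Vellambi and Kliewer~\cite{vk} found further cases of equality. Yu and Tan~\cite{yt} gave a more general sufficient condition, introduced a single-letter upper bound $\Gamma$, and showed that $\Gb>J$ for the doubly symmetric binary source. Yu~\cite{yu} then proved that $\Gb=\Gamma$ for every pair of finite sources. His proof applies the chain rule to the two sources in opposite time orders, which leaves no order for a third source. Exact generation at more terminals was considered in~\cite{leg}. Does the formula, or any other formula, extend to that setting? We show that the answer is no.

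Computing $J$ is NP-hard~\cite{bv}. Uncomputability is known for channels with memory~\cite{epg}, where it has been used to rule out finite-letter formulas~\cite{agarwal}, and for an entanglement-assisted capacity~\cite{mestel}. Solvability of network coding is undecidable~\cite{li}. Our problem is classical and memoryless and has only three terminals. The proof nevertheless goes through nonlocal games: it uses the strengthening of $\mathsf{MIP}^*=\mathsf{RE}$~\cite{mip} due to Bowen, Chapman, and Vidick~\cite{bcv}.

Section~\ref{sec:def} defines the quantities for $k$ terminals. In Section~\ref{sec:rate} we show that the rate $\Gamma$ is achieved with redundancy $O(\log n)$. We then strengthen the main theorem of~\cite{kle} in two ways. Theorem~\ref{thm:eq} determines all sources, with any number of terminals, for which $\Gb=J$. Theorem~\ref{thm:sbes} determines the optimal code length for the SBES up to an additive constant. In Section~\ref{sec:comp} we give an explicit three-terminal source with $\Gb<\Gamma$ and prove our main result, Theorem~\ref{thm:main}, that $\Gb$ is uncomputable for three terminals. The supporting results are proved in the appendices.

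\section{Definitions and Properties}\label{sec:def}

Alphabets are finite, logarithms are to base 2, and $[q]=\{1,\dots,q\}$. A $k$-DMS is a pmf $\pi$ on $\Xc=\Xc_1\times\dots\times\Xc_k$. We write $X=(X_1,\dots,X_k)\sim\pi$, and $X(1),\dots,X(n)$ for independent copies. Terminal $j$ must output $X_j^n=(X_j(1),\dots,X_j(n))$, and we regard $\pi^n$ as a $k$-DMS too.

A \emph{product pmf} is one under which the $k$ terminals are independent. The symbols of one terminal at different times may be dependent. A \emph{decomposition} of $\pi$ is a finite-valued $W$ for which every conditional pmf $P_w$ of $X$ is a product pmf. We call the $P_w$ its \emph{components}. Optimizing over decompositions, define
\[
G(\pi)=\inf_W H(W),\qquad J(\pi)=\min_W I(W;X),\qquad \Gb(\pi)=\lim_{n\to\infty}\frac1nG(\pi^n).
\]
As in~\cite{kle}, the limit exists by subadditivity, and $G(\pi^n)$ is within one bit of the least expected length of a prefix-free common message that generates $\pi^n$ exactly.

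A \emph{box} is a set $R_1\times\dots\times R_k$ contained in the support of $\pi$. We say that $\pi$ \emph{factorizes} on a box if, on that box, $\log\pi(x)$ is a sum of $k$ functions of one variable each. For a product pmf $P$ whose support is a box, define its \emph{excess}
\[
\Delta_\pi(P)=\max_Q\E_Q[-\log\pi(X)]-\E_P[-\log\pi(X)]\ \ge 0,
\]
where $Q$ ranges over the couplings of the $k$ marginals of $P$. Let
\begin{equation}\label{eq:gamma}
\Gamma(\pi)=\min_W\big\{I(W;X)+\E\Delta_\pi(P_W)\big\}=H(\pi)-\max_W\E\big[H(P_W)-\Delta_\pi(P_W)\big].
\end{equation}
For $k=2$ this is the functional of Yu and Tan~\cite{yt}, and the following properties are known.

\subsection{Properties of $\Gamma$}
\begin{enumerate}
\item The optimum in \eqref{eq:gamma} is attained with at most $|\Xc|+1$ components, and so is the one defining $J$.
\begin{proof}
The product pmfs supported on boxes form a compact set on which $H$ and $\Delta_\pi$ are continuous. Apply Carath\'eodory's theorem.
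\end{proof}
\item\label{p:dual} There are functions $f_j$ with $\sum_jf_j(x_j)+\log\pi(x)\ge0$ on the support of $P$ and $\E_P[\sum_jf_j(X_j)+\log\pi(X)]=\Delta_\pi(P)$. Moreover, $\Delta_\pi(P)=0$ if and only if $\pi$ factorizes on the support of $P$.
\begin{proof}
The first claim is linear programming duality. If $\Delta_\pi(P)=0$, the inequality is tight on the whole support. Conversely, if $\pi$ factorizes there, all couplings give the same expectation.
\end{proof}
\item\label{p:order} $J(\pi)\le\Gamma(\pi)\le G(\pi)$.
\begin{proof}
The first inequality is clear. Since $p(w)P_w\le\pi$, every coupling $Q$ of the marginals of $P_w$ has $\E_Q[-\log\pi]\le H(P_w)-\log p(w)$. Averaging over $w$ gives the second.
\end{proof}
\end{enumerate}

\smallskip\noindent{\bf Example 1} Let $X_2,\dots,X_k$ be the outputs of independent erasure channels with input $X_1$. The SBES is the case $k=2$ with $X_1\sim\mathrm{Bern}(1/2)$. On any box, either $X_1$ is constant or all the other symbols are erasures. Hence $\pi$ factorizes on every box, and $\Gamma=J$.

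\section{Exact Common Information Rate}\label{sec:rate}

We begin with a finite-blocklength bound. Its last assertion was proved for $k=2$ in~\cite[Theorem 1]{yt}.

\begin{proposition}\label{prop:ach}
For every $k$-DMS $\pi$,
\[
G(\pi^n)\le n\Gamma(\pi)+(k+4)\log n+O(1).
\]
Consequently, $\Gb(\pi)=\inf_n\Gamma(\pi^n)/n$.
\end{proposition}

The proof is in Appendix~\ref{app:ach}. Combining it with Yu's theorem~\cite[Theorem 2]{yu} that $\Gb=\Gamma$ for $k=2$ gives the following.

\begin{corollary}\label{cor:two}
For every 2-DMS, $n\Gb(\pi)\le G(\pi^n)\le n\Gb(\pi)+6\log n+O(1)$.
\end{corollary}

\subsection{Equality with the Wyner Common Information}

For $k=2$, the equivalence of (a)--(c) below follows from~\cite[Lemma 1]{yt} and~\cite{yu}. That route needs $\Gb=\Gamma$, which fails for $k\ge3$. We use instead Marton's inequality~\cite{marton}: if $Q$ is the law of $n$ independent symbols, then any pmf $P$ can be coupled to $Q$ with expected Hamming distance at most $\sqrt{nD(P\|Q)}$.

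\begin{theorem}\label{thm:eq}
For every $k$-DMS $\pi$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gb=J$;
\item[(b)] $\Gamma=J$;
\item[(c)] for some $W$ attaining $J$, the pmf $\pi$ factorizes on the support of every component;
\item[(d)] $G(\pi^n)=nJ+O(\log n)$.
\end{enumerate}
Moreover, if $2^{-\lambda}$ is the smallest positive value of $\pi$, then
\begin{equation}\label{eq:quant}
0\le\Gb-J\le\Gamma-J\le(\Gb-J)+\lambda\sqrt{k(\Gb-J)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $W$ attain $\Gamma(\pi^n)$. Write $P_{w,i}$ for the marginal of $P_w$ at time $i$, and $P_w^{j}$ for its marginal at terminal $j$. Let $\tilde P_w^{j}$ make the $n$ symbols of terminal $j$ independent, with the same one-symbol marginals as $P_w^j$. With $\Theta=\E\sum_jD(P_W^{j}\|\tilde P_W^{j})$, we have
\begin{equation}\label{eq:tc}
I(W;X^n)=\sum_{i}I(W;X(i))+\Theta.
\end{equation}
Since $W$ is a decomposition of each $X(i)$, it follows that $\Gamma(\pi^n)\ge nJ+\Theta$. In particular $G(\pi^n)\ge nJ$.

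Fix $w$. Choose the maximizing coupling for each $P_{w,i}$, independently over $i$. This couples $\tilde P_w^1,\dots,\tilde P_w^k$. Now move each terminal from $\tilde P_w^j$ to $P_w^j$ using Marton's coupling. At time $i$ the symbols stay in the support of $P_{w,i}$, where $0\le-\log\pi\le\lambda$. Hence
\[
\Delta_{\pi^n}(P_w)\ge\sum_i\Delta_\pi(P_{w,i})-\lambda\sum_j\sqrt{nD(P_w^j\|\tilde P_w^j)}.
\]
Averaging over $w$, using Cauchy--Schwarz, and adding \eqref{eq:tc} gives $\Gamma(\pi^n)\ge n\Gamma-\lambda\sqrt{kn\Theta}$. Put $\xi=\Gamma(\pi^n)/n-J$. Since $\Theta\le n\xi$, we obtain $\Gamma-J\le\xi+\lambda\sqrt{k\xi}$. Taking the infimum over $n$ and using Proposition~\ref{prop:ach} proves \eqref{eq:quant}.

Thus (a) and (b) are equivalent. Property~\ref{p:dual} shows that (b) and (c) are equivalent. Finally, (b) implies (d) by Proposition~\ref{prop:ach}, and (d) implies (a).
\end{proof}

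In particular $\Gb=J$ for all the sources in Example 1.

\subsection{Redundancy of the SBES}

Let $(X,Y)$ be the SBES with erasure probability $p$. Then $J=1$ for $p\le1/2$ and $J=H(p)$ for $p>1/2$~\cite{cuff}. In the first case $W=X^n$ is optimal and $G(\pi^n)=n$. In the second case the logarithm in Corollary~\ref{cor:two} is necessary. A term $\frac12\log n$ also occurs in exact channel synthesis with unlimited shared randomness, but there it is absent for erasure channels~\cite{sw}.

\begin{theorem}\label{thm:sbes}
For the SBES with $1/2<p<1$,
\[
G(\pi^n)=nH(p)+\tfrac12\log n+O(1).
\]
\end{theorem}

\begin{proof}
Let $U\subseteq[n]$ be the set of unerased positions. It is independent of $X^n$.

\emph{Achievability:} We refine the covering scheme of~\cite{kle}. For each $d\le n/2$, draw an i.i.d.\ list of uniformly random $2d$-subsets of $[n]$. If $|U|=d\le n/2$, let $S$ be the first set on that list that contains $U$. Its index is geometric with mean $\binom nd/\binom{2d}d$. Hence the lists can be fixed so that
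\[
H\big(S\,\big|\,|U|=d\big)\le\log\tbinom nd-\log\tbinom{2d}d+\log e\le\log\tbinom nd-2d+\tfrac12\log n+3.
\]
If $|U|>n/2$, which has exponentially small probability, let $S=[n]$. Take $W=(|U|,S,X_S)$. Given $W$, the remaining bits of $X^n$ are independent of $U$, and $Y^n$ is a function of $U$. So $W$ is a decomposition. The bits $X_S$ cost $|S|=2d$, and therefore
\[
H(W)\le H(|U|)+\E\log\tbinom n{|U|}+\tfrac12\log n+O(1)=nH(p)+\tfrac12\log n+O(1).
\]

\emph{Converse:} Let $W$ be any decomposition and fix $w$. Let $S$ be the set of positions that are unerased with positive probability given $w$, and put $s=|S|$. By conditional independence, $X_S$ is constant given $w$. Since $2^{-s}\binom sd\le(d+1)^{-1/2}$,
\[
\Pb\{W=w,\,|U|=d\}\le2^{-s}\tbinom sd\,p^{n-d}(1-p)^d\le2^{-g(d)},
\]
where $g(d)=-\log\big(p^{n-d}(1-p)^d\big)+\frac12\log(d+1)$. Each increment of $g$ is at least $\log\frac p{1-p}>0$. Summing a geometric series for each $w$ gives
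\[
\Pb\big\{g(|U|)\ge-\log p(W)+t\big\}\le\frac{p}{2p-1}\,2^{-t},\qquad t\ge0.
\]
Thus $H(W)\ge\E g(|U|)-O(1)$. Finally, $\E\log(|U|+1)\ge-\log\E\frac1{|U|+1}\ge\log(n(1-p))$, so $\E g(|U|)\ge nH(p)+\frac12\log n-O(1)$.
\end{proof}

\section{Computing $\Gb$}\label{sec:comp}

We now take $k=3$. By \eqref{eq:gamma}, a good component has large entropy and small excess. The first lemma turns the existence of such components for a source $\rho$ into a question about $\Gb$ for a larger source $\pi$. It offers every point of $\rho$ a competing component of entropy $2\log r$. A similar comparison between boxes and rows is used for $J$ in~\cite{bv}.

\begin{lemma}\label{lem:pad}
Given a positive rational pmf $\rho$ on $\Omega=\Ac\times\Bc\times\Cc$ and an integer $r\ge\max\{2,|\Ac|,|\Cc|\}$, one can compute a rational 3-DMS $\pi$ and a rational $\epsilon_0>0$ with the following properties.
\begin{enumerate}
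\item[(a)] Suppose $H(P)-\Delta_{\rho^s}(P)\le2s\log r$ for all $s\le n$ and all product pmfs $P$ on $\Omega^s$. Then $\Gamma(\pi^n)=n(H(\pi)-2\log r)$.
\item[(b)] Suppose that for some $d$ the uniform pmf on $\Omega^d$ has a decomposition $V$ such that $\rho^d$ factorizes on the support of every component and $\E H(P_V)\ge d(2\log r+\gamma)$, where $0<\gamma\le1$. Then $\Gb(\pi)\le H(\pi)-2\log r-\gamma^2\epsilon_0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:pad}. The lemma already shows that Yu's formula fails for three terminals. The example cancels the excess across pairs of times, as constant-distance code pairs do~\cite{aep}.

\smallskip\noindent{\bf Example 2} Let $\Ac=\Cc=\{\pm1\}$, $\Bc=\{\pm1\}\times[4]$, and $r=3$. Let $\rho\propto2^{-Labc}$, where $a,b,c$ are the three signs. The excess of a one-letter product pmf is proportional to $L$. It vanishes only if at most one sign is random, and then the entropy is at most $3<\log9$. By compactness, (a) applies with $n=1$ when the integer $L$ is large. So $\Gamma(\pi)=H(\pi)-\log9$.

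Now draw $d$ uniform letters, and choose a uniformly random maximum matching between the times with $abc=1$ and those with $abc=-1$. Let $V$ consist of the matching, the signs at unmatched times, and the products $a_ia_{i'}$, $b_ib_{i'}$, $c_ic_{i'}$ for each matched pair $\{i,i'\}$. Given $V$, each terminal has one independent uniform sign per pair, and $\sum_ia_ib_ic_i$ is constant. Thus $\E H(P_V)=3.5d-O(\sqrt d)$. Since $3.5>\log9$, (b) applies for large $d$, and $\Gb(\pi)<\Gamma(\pi)$.
\smallskip

To encode the halting problem we need two more lemmas. For matrices of size $n$, or made of blocks of size $n$, write $\tau(M)=\tr(M)/n$ and $\|M\|^2=\tau(M^tM)$. The sum of the singular values of $M$ is denoted $\|M\|_1$.

\begin{lemma}\label{lem:game}
From a Turing machine one can compute a symmetric $0/1$ matrix $N$ of some size $m$, positive integers $\kappa$ and $\beta$, and a rational $\eta>0$ with the following properties.
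\begin{enumerate}
\item[(a)] If the machine halts, then for some $d$ there are $d\times d$ orthogonal projections $F_1,\dots,F_m$ such that each $\beta F_u$ is an integer matrix, $F_uF_v=0$ whenever $N_{uv}=1$, and $\sum_u\operatorname{rank}F_u=\kappa d$.
\item[(b)] If it does not halt, then for no $n$ are there real symmetric $n\times n$ matrices $0\preceq T_u\preceq I$ such that $\sum_u\tau(T_u)\ge\kappa-\eta$ and $\|T_uT_v\|\le\eta$ whenever $N_{uv}=1$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:game} derives this lemma from~\cite{bcv}. The last lemma extracts matrices from arbitrary pmfs. For a finite-valued random vector $X\in\mathbb Z^D$ and an independent standard Gaussian vector $Z$, let
\[
T_X(\sigma)=\sigma^{-2}\,\E\Cov(X\mid X+\sigma Z).
\]
This matrix is familiar from stochastic localization~\cite{em}. Informally, it projects onto the directions in which $X$ is still uncertain at scale $\sigma$.

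\begin{lemma}\label{lem:mmse}
The matrices $T_X(\sigma)$ have the following properties.
\begin{enumerate}
\item[(a)] $0\preceq T_X(\sigma)\preceq I$ and $T_X(\sigma)\preceq\sigma^{-2}\Cov(X)$.
\item[(b)] For every $q>1$, $H(X)\le\log q\int_0^\infty\tr T_X(q^s)\,ds+3D$.
\item[(c)] Let $X$ and $Y$ take values in $[R]^D$, let $M$ have operator norm at most $m$, and let $0<\epsilon\le1$. If $\E\langle X-\E X,M(Y-\E Y)\rangle\le\epsilon^2D$ under every coupling of $X$ and $Y$, then for all $\sigma,\sigma'\ge1$,
\[
\|T_X(\sigma)\,M\,T_Y(\sigma')\|_1\le(1+mR^2)\,\epsilon D.
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:mmse}. We can now prove the main result.

\begin{theorem}\label{thm:main}
There is no algorithm that, given a 3-DMS $\pi$ with rational probabilities, outputs a number within $1$ of $\Gb(\pi)$.
\end{theorem}

\begin{proof}
Fix a Turing machine and take $N,m,\kappa,\beta,\eta$ from Lemma~\ref{lem:game}. Throughout the proof, the constants in $O(\cdot)$ are computable functions of $m$ alone.

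\emph{Construction:} Let $K$ be a large integer, to be chosen from $m$ and $\eta$. Let $q$ be a power of $2^{2K}$ with
\begin{equation}\label{eq:q}
\log q\ge K\big(1+3m\log(3\beta^2)\big).
\end{equation}
Define
\[
\Ac=\Cc=\prod_{u=1}^m[q^{Ku}],\qquad\Bc=[q^m]\times\prod_{u=1}^m[q^{2Ku-1}],
\]
with the coordinates of $b\in\Bc$ written $b_0,b_1,\dots,b_m$. Let $\rho\propto2^{-L\varphi}$, where
\[
\varphi(a,b,c)=\sum_{u=1}^m(a_u+c_u)b_u+\sum_{u,v=1}^mN_{uv}a_uc_v
\]
and $L$ is a large integer, to be chosen from $m$, $K$ and $q$. Put
\[
h=Km(m+1)+\kappa,\qquad r=q^{(h-1/K)/2}.
\]
Then $r$ is an integer and $r\ge|\Ac|$. (The coordinate $b_0$ serves only to make room for this inequality.) Let $\pi$ and $\epsilon_0$ be given by Lemma~\ref{lem:pad}.

\emph{The machine halts:} Take the projections $F_u$, of ranks $d_u$. Draw a uniform point of $\Omega^d$, and collect its coordinates over time into vectors $A_u,B_u,C_u\in\mathbb Z^d$. Let
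\[
V=\big((I-F_u)A_u,\ F_uB_u,\ (I-F_u)C_u\big)_{u=1}^m .
\]
Each entry of $V$ is a function of one terminal, so $V$ is a decomposition. Given $V$, the vectors $A_u$ and $C_u$ lie in fixed translates of the range of $F_u$, and $B_u$ lies in a fixed translate of its kernel. An inner product of two vectors from translates of orthogonal subspaces is a function of the first plus a function of the second. This applies to every term of $\varphi$, summed over time. Hence $\rho^d$ factorizes on every component.

The rows of $\beta F_u$ and $\beta(I-F_u)$ are integer vectors of Euclidean norm at most $\beta$, so their $\ell_1$ norms are at most $\beta^2$. A vector in a $j$-dimensional subspace is determined by a fixed set of $j$ coordinates. Therefore $(I-F_u)A_u$ and $(I-F_u)C_u$ take at most $(3\beta^2q^{Ku})^{d-d_u}$ values each, and $F_uB_u$ takes at most $(3\beta^2q^{2Ku-1})^{d_u}$ values. It follows that
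\begin{align*}
\E H(P_V)&\ge\Big(dm+\sum_u\big[2Ku\,d_u+(2Ku-1)(d-d_u)\big]\Big)\log q-3md\log(3\beta^2)\\
&=d\big(h\log q-3m\log(3\beta^2)\big)\ \ge\ d(2\log r+1),
\end{align*}
where the last step uses \eqref{eq:q}. By Lemma~\ref{lem:pad}(b),
\begin{equation}\label{eq:yes}
\Gb(\pi)\le H(\pi)-2\log r-\epsilon_0.
\end{equation}

\emph{The machine does not halt:} We show that the hypothesis of Lemma~\ref{lem:pad}(a) holds for every $n$. Suppose instead that a product pmf $P$ on $\Omega^n$ satisfies
\begin{equation}\label{eq:bad}
H(P)-\Delta_{\rho^n}(P)>2n\log r=n(h-1/K)\log q.
\end{equation}
Let $A,B,C\in\mathbb Z^{mn}$ be the outputs of the three terminals, with $b_0$ omitted, arranged in $m$ blocks of length $n$. With $\Ns=N\otimes I_n$,
\[
-\log\rho^n=L\big(\langle A,B\rangle+\langle C,B\rangle+\langle A,\Ns C\rangle\big)+\text{const}.
\]
For $l\in[m]$, let $\As_l$ and $\Cs_l$ be the averages of $T_A(q^s)$ and $T_C(q^s)$ over $s\in[K(l-1),Kl]$. Let $\Bs_l$ be the average of $T_B(q^s)$ over $s\in[s_{l-1},s_l]$, where $s_0=0$ and $s_l=2Kl-1$. All these matrices lie between $0$ and $I$.

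We first use the smallness of the excess. By \eqref{eq:bad}, $\Delta_{\rho^n}(P)\le n\log|\Omega|$. Coupling two terminals arbitrarily and keeping the third independent changes the mean of only one of the three inner products. So no coupling raises any of these means by more than $n\log|\Omega|/L$. By Lemma~\ref{lem:mmse}(c) with $R=q^{2Km}$ and the convexity of $\|\cdot\|_1$, we can compute an $L$, independent of $n$ and $P$, for which
\begin{equation}\label{eq:orth}
\|\As_l\Bs_{l'}\|_1,\ \ \|\Cs_l\Bs_{l'}\|_1,\ \ \|\As_1\Ns\Cs_1\|_1\ \le\ n/K^2\qquad\text{for all }l,l'.
\end{equation}

Next we use the size of the entropy. By Lemma~\ref{lem:mmse}(a), the $u$th diagonal block of $T_A(q^s)$ has normalized trace at most $q^{2(Ku-s)}$. The integral of this bound over $s\ge Ku$ is $1/(2\ln q)\le1/K$. The same holds for $C$, and for $B$ with $s_u$ in place of $Ku$. Hence, if $\Pi_l$ is the projection onto the blocks $u\ge l$,
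\begin{equation}\label{eq:supp}
\tau\big((I-\Pi_l)(\As_l+\Bs_l+\Cs_l)\big)=O(K^{-2}).
\end{equation}
The same estimate bounds the tails of the integrals in Lemma~\ref{lem:mmse}(b), and we obtain
\begin{equation}\label{eq:ent}
\frac{H(P)}{n\log q}\le K\sum_l\tau(\As_l+\Cs_l+2\Bs_l)-\tau(\Bs_1)+m+O(1/K).
\end{equation}
Here $m$ accounts for $b_0$, and $-\tau(\Bs_1)$ appears because the first interval for $B$ has length $2K-1$.

Expand the square below, and use $\As_l^2\preceq\As_l$, $\Bs_l^2\preceq\Bs_l$, \eqref{eq:orth} and \eqref{eq:supp}. This gives
\[
\|\Pi_l-\As_l-\Bs_l\|^2\le\tau(\Pi_l)-\tau(\As_l+\Bs_l)+O(K^{-2}),
\]
and likewise with $\Cs_l$ in place of $\As_l$. Put $\Ts=I-\Bs_1$. Since $2\sum_l\tau(\Pi_l)=m(m+1)$, substituting in \eqref{eq:ent} and comparing with \eqref{eq:bad} yields
\begin{equation}\label{eq:key}
\kappa+K\sum_l\big(\|\Pi_l-\As_l-\Bs_l\|^2+\|\Pi_l-\Cs_l-\Bs_l\|^2\big)\le\tau(\Ts)+O(1/K).
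\end{equation}

Write $M\approx M'$ if $\|M-M'\|=O(K^{-1/2})$. As $\tau(\Ts)\le m$, \eqref{eq:key} gives $\Pi_l\approx\As_l+\Bs_l\approx\Cs_l+\Bs_l$. In particular $\Ts\approx\As_1\approx\Cs_1$. The products in \eqref{eq:orth} have operator norm at most $m$, so they and their transposes are $\approx0$. Therefore
\[
\Ts\Pi_l\approx\Ts\As_l+\Ts\Bs_l\approx(\As_l-\Bs_1\As_l)+\As_1\Bs_l\approx\As_l.
\]
Since $\As_l$ is symmetric, transposing shows that $\Ts\Pi_l\approx\Pi_l\Ts$ for every $l$. Thus $\Ts\approx\operatorname{diag}(T_1,\dots,T_m)$, where $0\preceq T_u\preceq I$ are the diagonal blocks of $\Ts$.

Now $\Ts\Ns\Ts\approx\As_1\Ns\Cs_1\approx0$. Reading off block $(u,v)$ gives $\|T_uT_v\|=O(K^{-1/2})$ whenever $N_{uv}=1$. Also, \eqref{eq:key} gives $\sum_u\tau(T_u)\ge\kappa-O(1/K)$. For a value of $K$ computable from $m$ and $\eta$, this contradicts Lemma~\ref{lem:game}(b). So \eqref{eq:bad} is impossible. By Lemma~\ref{lem:pad}(a) and Proposition~\ref{prop:ach},
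\begin{equation}\label{eq:no}
\Gb(\pi)=H(\pi)-2\log r.
\end{equation}

\emph{Deciding halting:} Suppose the algorithm existed. Since $\Gb(\pi^n)=n\Gb(\pi)$, running it on $\pi^n$ with $n>4/\epsilon_0$ would give $\Gb(\pi)$ to within $\epsilon_0/4$. The number $H(\pi)-2\log r$ can be computed to any accuracy. We could then distinguish \eqref{eq:yes} from \eqref{eq:no} and decide whether the machine halts.
\end{proof}

\noindent{\bf Remark}: A single-letter characterization in the usual sense optimizes entropies and expectations over auxiliary random variables with computable cardinality bounds, under Markov and marginal constraints. Such an expression can be evaluated to any accuracy: approximate the objective uniformly by a polynomial and apply Tarski's decision procedure (compare~\cite{agarwal}). Theorem~\ref{thm:main} therefore excludes every such formula for $k=3$, and also every $n$-letter formula with $n$ computable from the source. Adding constant terminals extends this to all $k\ge3$.

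\section{Conclusion}

The exact common information rate has a single-letter formula for two terminals~\cite{yu}, and we showed that it is uncomputable for three or more. Its equality with the Wyner common information is nevertheless governed by a single-letter condition for any number of terminals. For two terminals the redundancy is $O(\log n)$, and the SBES shows that this order cannot be improved. Two questions remain. What is the coefficient of $\log n$ for a general 2-DMS? Is there a single rational 3-DMS whose rate is an uncomputable real number?

\appendices
\section{Proof of Proposition~\ref{prop:ach}}\label{app:ach}

As in~\cite{kle,vk,yt}, we approximate $\pi^n$ from below and describe the remainder directly. Let $W$ attain $\Gamma(\pi)$. Take the functions $f_{j,w}$ of Property~\ref{p:dual} for each component, and put $\ell_{j,w}(x_j)=\log P_w^j(x_j)+f_{j,w}(x_j)$, where $P_w^j$ is the $j$th marginal of $P_w$. On the support of $P_w$,
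\[
\log\frac{P_w(x)}{\pi(x)}\le\sum_j\ell_{j,w}(x_j),\qquad\text{and}\qquad\E\sum_j\ell_{j,W}(X_j)=\Gamma(\pi).
\]
Take $n$ independent copies of $(W,X)$. Let $S_j=\lceil\sum_i\ell_{j,W(i)}(X_j(i))\rceil$ and $V=(W^n,S_1,\dots,S_k)$. Since $S_j$ depends only on $W^n$ and $X_j^n$, the variable $V$ is a decomposition of $\pi^n$. Its components satisfy
\[
P_v(x^n)/\pi^n(x^n)\le2^{s_1+\dots+s_k}/p(s_1,\dots,s_k\mid w^n).
\]
Let $\Lambda=\lceil\log\max_{x^n}P_V(x^n)/\pi^n(x^n)\rceil\ge0$. The variables $\Lambda$ and $S_j$ take $O(n)$ values each, so
\[
H(\Lambda)\le\log n+O(1),\qquad\E\Lambda\le n\Gamma(\pi)+k\log n+O(1).
\]

Put $M=3n^3|\Xc|$. For each value $l$ of $\Lambda$, draw $M2^l$ independent samples $v_{l,s}$ from $p(v\mid l)$, and form
\[
\tilde\pi=\sum_l\frac{p(l)}{M2^l}\sum_sP_{v_{l,s}}.
\]
For each $x^n$ in the support of $\pi^n$, the ratio $\tilde\pi(x^n)/\pi^n(x^n)$ has mean 1 and is a sum of independent terms in $[0,1/M]$. By the Chernoff bound, it exceeds $1+1/n$ with probability at most $e^{-M/(3n^2)}<|\Xc|^{-n}$. So for some choice of samples, $\pi^n=\frac n{n+1}\tilde\pi+\frac1{n+1}\pi'$ for a pmf $\pi'$.

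Let the common variable be the pair $(l,s)$ with probability $n/(n+1)$, and a sample from $\pi'$ otherwise. Its entropy is at most
\[
1+H(\Lambda)+\E\Lambda+\log M+\log|\Xc|\le n\Gamma(\pi)+(k+4)\log n+O(1).
\]
Applying this bound to $\pi^d$ gives $\Gb(\pi)\le\Gamma(\pi^d)/d$ for every $d$. Property~\ref{p:order} shows that the infimum over $d$ is at most $\Gb(\pi)$.

\section{Proof of Lemma~\ref{lem:pad}}\label{app:pad}

\emph{Construction:} For each $\omega=(a,b,c)\in\Omega$, add $r-1$ new symbols to $\Ac$ and $r-1$ new symbols to $\Cc$. Together with $a$ and $c$ respectively, they form sets $\Ac_\omega$ and $\Cc_\omega$ of size $r$. Call $\Ac_\omega\times\{b\}\times\Cc_\omega$ the \emph{square} of $\omega$. For each point $x=(a',b,c')\ne\omega$ of this square, add $r^2-1$ new symbols to $\Bc$. Together with $b$ they form a set $\Bc_x$. Call $\{a'\}\times\Bc_x\times\{c'\}$ the \emph{line} at $x$. All new symbols are distinct, and every square and line has $r^2$ points.

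Let $\pi$ be a mixture of the uniform pmfs on the squares and lines. Up to a common factor, the square of $\omega$ has weight $\rho(\omega)$. The line at a point of that square with $\nu\in\{1,2\}$ new coordinates has weight $(2^\nu-1)\rho(\omega)$. On the square, $\pi$ is then proportional to $2^\nu\rho(\omega)$, with $\nu=0$ at $\omega$. So $\pi$ factorizes on each square, and $\pi$ is proportional to $\rho$ on $\Omega$. Put $\mu=\min_{\omega\in\Omega}\pi(\omega)$ and $\epsilon_0=|\Omega|\mu/(8r^2)$.

We claim that every box not contained in $\Omega$ has at most $r^2$ points, and that $\pi$ factorizes on it. There are three cases.
\begin{enumerate}
\item If the second side contains a new symbol, the box lies in one line.
\item Otherwise, if both the first and third sides contain new symbols, it lies in one square.
\item If only the first side contains new symbols, the other sides are singletons $\{b\}$ and $\{c\}$. The first side then lies in $\bigcup_a\Ac_{(a,b,c)}$, which has $|\Ac|r\le r^2$ elements. The third side is treated symmetrically.
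\end{enumerate}
Any pmf factorizes on a box with two singleton sides, so the claim follows.

\emph{Proof of (a):} Let $P$ be a component of a decomposition of $\pi^n$. Let $S$ be the set of times at which its marginal is supported in $\Omega$, and let $P_S$ be its marginal on these times. By the claim, $H(P)\le H(P_S)+2(n-|S|)\log r$.

Every coupling for $P_S$ extends to a coupling for $P$. The times outside $S$ contribute the same amount to $\E[-\log\pi^n]$ under all couplings, again by the claim. Thus $\Delta_{\pi^n}(P)\ge\Delta_{\rho^{|S|}}(P_S)$, and so $H(P)-\Delta_{\pi^n}(P)\le2n\log r$. Products of uniform pmfs on squares and lines attain this bound. Now apply \eqref{eq:gamma}.

\emph{Proof of (b):} Put $\delta=\gamma\mu/(4r^2)$ and $\theta=|\Omega|\delta$. Lower the weight of each square by $r^2\delta$, which frees mass $\delta$ at each of its points. At a point $x\notin\Omega$, add the freed mass to the line at $x$. The masses freed on $\Omega$ form a new component, the uniform pmf on $\Omega$, of weight $\theta$. This is again a decomposition of $\pi$.

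A line of original weight $\alpha\ge r^2\mu$ now has weight $\alpha+\delta$. By the $\chi^2$ bound on relative entropy, its entropy is at least $2\log r-2r^2\delta^2/(\alpha+\delta)^2$. Its weighted loss of entropy is therefore at most $2\delta^2/\mu$. There are fewer than $|\Omega|r^2$ lines, so the total loss is at most $\theta\gamma/2$.

Use this decomposition independently at $n$ times. At the times when the new component is chosen, the letters are independent and uniform on $\Omega$. Group these times into consecutive blocks of $d$. Let $W$ consist of the $n$ component labels, the variable $V$ for each block, and the letters at the fewer than $d$ times left over. Every component of $W$ has zero excess, and
\[
H(X^n\mid W)\ge(n\theta-d)(2\log r+\gamma)+n\big(2(1-\theta)\log r-\theta\gamma/2\big).
\]
As $n\to\infty$, Proposition~\ref{prop:ach} gives $\Gb(\pi)\le H(\pi)-2\log r-\theta\gamma/2$. Finally, $\theta\gamma/2=\gamma^2\epsilon_0$.

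\section{Proof of Lemma~\ref{lem:game}}\label{app:game}

A \emph{game} consists of a finite set of questions $x$, answer sets $\{0,1\}^{\ell(x)}$, a pmf $p(x,y)$ on pairs of questions, and a set of losing tuples $(x,y,a,b)$. A \emph{strategy} assigns to each $x$ a family of orthogonal projections $F_{x,a}$ that sum to $I$, all on one finite-dimensional space. Its losing probability is the sum of $p(x,y)\tau(F_{x,a}F_{y,b})$ over the losing tuples, where $\tau$ is the normalized trace.

We use the following part of~\cite[Theorems 1.1 and 2.31]{bcv}. From a Turing machine one can compute a game such that:
\begin{itemize}
\item if the machine halts, there is a strategy with losing probability $0$ of the form $F_{x,a}=\prod_{i=1}^{\ell(x)}\frac12\big(I+(-1)^{a_i}\sigma_{x,i}\big)$, where for each $x$ the $\sigma_{x,i}$ are commuting signed permutation matrices with $\sigma_{x,i}^2=I$;
\item if it does not halt, every strategy has losing probability at least $1/2$.
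\end{itemize}

We pass to the graph of the game, following~\cite{mrv}; a gap-preserving version of that reduction is given in~\cite{mssv}. The $m$ vertices are the pairs $(x,a)$. Join $(x,a)$ and $(y,b)$ if $x=y$ and $a\ne b$, or if $(x,y,a,b)$ is a losing tuple with $p(x,y)>0$. Loops are allowed. Let $N$ be the symmetric adjacency matrix, let $\kappa$ be the number of questions, and let $\beta=2^{\max_x\ell(x)}$. Part (a) follows at once, because projections with $\tau(FF')=0$ satisfy $FF'=0$.

For (b), suppose the matrices $T_{x,a}$ exist, with $\eta\le1$. Constants in $O(\cdot)$ depend computably on $m$, and $\approx$ now means that the difference has norm $O(\sqrt\eta)$. Let $S_x=\sum_aT_{x,a}$. For adjacent $u,v$ we have $|\tau(T_uT_v)|\le\|T_uT_v\|\le\eta$. Together with $T_u^2\preceq T_u$, this gives
\[
\sum_x\|I-S_x\|^2\le\sum_x\big(1-\tau(S_x)\big)+O(\eta)=O(\eta).
\]

Fix $x$, drop it from the notation, and number its answers $1,2,\dots$. Then $T_a\approx ST_a\approx T_a^2$, so $M=\sum_aaT_a$ satisfies $MT_a\approx aT_a$. Assign each eigenvalue of $M$ to a nearest answer, and let $F_a$ be the spectral projection for the eigenvalues assigned to $a$. For $b\ne a$ we have $\|F_bT_a\|\le2\|(M-aI)T_a\|$, so $F_bT_a\approx0$. Hence
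\[
T_a\approx F_aT_a\approx F_aS\approx F_a.
\]
The projections $F_{x,a}$ therefore form a strategy with losing probability $O(\sqrt\eta)$. This is less than $1/2$ for a computable choice of $\eta$, so the machine halts.

\section{Proof of Lemma~\ref{lem:mmse}}\label{app:mmse}

Let $\hat X=\E[X\mid X+\sigma Z]$. Its error covariance is dominated by that of any other estimator. Comparing with the estimators $X+\sigma Z$ and $\E X$ gives (a).

For (b), the I-MMSE identity~\cite{gsv} states that, in nats, the derivative of $I(X;\sqrt t X+Z)$ in $t$ is half the minimum mean square error. Integrating over $t\in[0,1]$ and substituting $t=q^{-2s}$ gives
\[
I(X;X+Z)=\log q\int_0^\infty\tr T_X(q^s)\,ds.
\]
The integer vector $X$ is determined by $X+Z$ and the rounding of $Z$ to the nearest integers. That rounding has entropy less than $3D$, which proves (b).

For (c), write $T=T_X(\sigma)$ and $T'=T_Y(\sigma')$. The error $X-\hat X$ is orthogonal to every function of $X+\sigma Z$, and $\E[XZ^t]=0$. Thus
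\begin{equation}\label{eq:stein}
\sigma^2T=\E\big[(X-\hat X)(X-(X+\sigma Z))^t\big]=\sigma\E[\hat XZ^t].
\end{equation}
Given $Z$, draw a fresh copy $X_0$ of $X$, and then draw $\tilde X$ from the posterior of $X$ at the observation $X_0+\sigma Z$. The vector $\tilde X$ has the law of $X$. By \eqref{eq:stein}, the function $\Phi(Z)=\E[\tilde X\mid Z]-\E X$ has first Hermite component $\sigma TZ$. Define $\tilde Y$ and $\Phi'$ in the same way from a standard Gaussian vector $Z'$, using independent local randomness.

By the singular value decomposition, there is an orthogonal matrix $O$ with $\tr(TMT'O^t)=\|TMT'\|_1$. Take $Z'=\epsilon O^tZ+\sqrt{1-\epsilon^2}\,Z''$, where $Z''$ is standard Gaussian and independent of $Z$. Then $(\tilde X,\tilde Y)$ is a coupling of $X$ and $Y$. Let $\Phi_j$ and $\Phi'_j$ be the Hermite components of degree $j$. Mehler's formula gives
\begin{align*}
\epsilon^2D&\ge\E\langle\Phi(Z),M\Phi'(Z')\rangle=\sum_{j\ge1}\epsilon^j\,\E\langle\Phi_j(Z),M\Phi'_j(O^tZ)\rangle\\
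&\ge\epsilon\sigma\sigma'\|TMT'\|_1-\epsilon^2mR^2D.
\end{align*}
The last step bounds the terms with $j\ge2$ by Cauchy--Schwarz, since $\Phi$ and $\Phi'$ have squared Euclidean norm at most $R^2D$. As $\sigma\sigma'\ge1$, this proves (c).

\end{document}
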